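\documentclass[a4paper,10pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SNA}{\operatorname{SNA}}
\newcommand{\CNA}{\operatorname{CNA}}
\newcommand{\PNA}{\operatorname{PNA}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the Bishop--Phelps theorem for Lipschitz maps}
\author{Claude}
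\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bishop--Phelps theorem for Lipschitz maps which needs no geometric assumption on the domain or on the range. Every Lipschitz map from a complete metric space $M$ to a Banach space $Y$ is a limit, in the Lipschitz norm, of maps which attain their norm either at a pair of points or along a curve fragment (i.e.\ they multiply lengths by exactly their Lipschitz constant on a rectifiable set of positive length). The result comes with estimates of Bollob\'as type, and the second possibility alone suffices when $M$ is a length space. We deduce that, for all $M$ and $Y$, the generic Lipschitz map attains its norm at a point, and that the maps attaining their norm through a directional derivative are dense when the domain and the range are Banach spaces with the Radon--Nikod\'ym property. Finally, we show that curves cannot be replaced by sets of larger dimension, even for real functions of two variables.
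\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove a version of the Bishop--Phelps theorem \cite{bp} for Lipschitz maps which holds for every complete metric space and every Banach range space. We first fix the terminology. Throughout, $M$ is a complete metric space with at least two points and a base point $0$, and $Y$ is a non-zero real Banach space. The \emph{slope} of a map $F\colon M\longrightarrow Y$ between two different points is
\[
F[x,y]:=\frac{\|F(x)-F(y)\|}{d(x,y)},
\]
and $\Lip(M,Y)$ is the Banach space of the maps with $F(0)=0$ for which $\|F\|_L:=\sup_{x\neq y}F[x,y]$ is finite. If this supremum is a maximum, then $F$ is called \emph{strongly norm attaining}, and we write $F\in\SNA(M,Y)$. Each $F\in\Lip(M,Y)$ factors as $F=\widehat F\circ\delta$, where $\delta$ is the canonical isometric embedding of $M$ into its Lipschitz-free space $\mathcal F(M)$ and $\widehat F\colon\mathcal F(M)\longrightarrow Y$ is an operator of norm $\|F\|_L$.

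G.~Godefroy asked in \cite[Problem 6.7]{godsurvey} when $\SNA(M,Y)$ is dense. Density often fails, already for $Y=\R$. This was proved for geodesic spaces in \cite{kms}, for length spaces and for closed subsets of $\R$ of positive measure in \cite[Section 2]{ccgmr}, and for the Euclidean circle in \cite{cgmr}. On the positive side, $\SNA(M,Y)$ is dense for every $Y$ when $\mathcal F(M)$ has the Radon--Nikod\'ym property (RNP) \cite[Proposition 7.4]{lppr}. By \cite[Theorem C]{agpp}, this hypothesis means that $M$ is \emph{purely $1$-unrectifiable}, that is, it contains no \emph{curve fragment} (a bi-Lipschitz image of a compact subset of $\R$ of positive measure). Further sufficient conditions can be found in \cite{ccgmr,cgmr,cj}.

The negative examples prompted a search for a weaker notion of attainment for which the Bishop--Phelps theorem would survive. One may ask that the operator $\widehat F$ attain its norm. This works for $Y=\R$, but it fails for $M=[0,1]$ and $Y=C[0,1]$ \cite{schach}. For maps between Banach spaces one may ask for attainment through a directional derivative, in a direction, or toward a vector; see \cite{kms,godpafa} and the classification in \cite{ccm}. There are positive results under geometric hypotheses, for instance for real functions on uniformly convex spaces \cite[Theorem 5.3]{kms}. But an example of Godefroy \cite{godpafa} shows that even the weakest of these notions does not give a dense set in general. More recently, the set $\PNA(M,Y)$ of \emph{pointwise norm attaining} maps was introduced in \cite{cjlr}, where its linear subspaces are studied. It consists of the maps $F$ for which
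\[
L(F,z):=\sup_{y\neq z}F[z,y]
\]
equals $\|F\|_L$ at some point $z$. We know of no earlier density theorem for it which covers all metric spaces.

We will show that just one kind of attainment has to be added to the strong one. Let $\Hh$ be the one-dimensional Hausdorff measure. We say that $F$ \emph{attains its norm along} a curve fragment $A\subset M$ if
\[
\lim_{y\to x,\ y\in A}F[x,y]=\|F\|_L\qquad\text{for $\Hh$-almost every }x\in A,
\]
and we write $\CNA(M,Y)$ for the set of maps which do so along some curve fragment. By the area formula, the condition says that the length of $F(A)$, counted with multiplicity, is exactly $\|F\|_L\,\Hh(A)$. Our main result is that
\begin{quote}
\emph{$\SNA(M,Y)\cup\CNA(M,Y)$ is norm dense in $\Lip(M,Y)$ for every complete metric space $M$ and every Banach space $Y$.}
\end{quote}
We prove it in a quantitative form in the spirit of Bollob\'as \cite{boll} (Theorem \ref{th:main}). If a norm-one map has slope larger than $1-\eps^2$ between $p$ and $q$, then a perturbation of norm at most $2\eps$ attains its norm close to the metric segment between $p$ and $q$. It does so either at a pair of points or along a set of length larger than $(1-\eps)d(p,q)$. There is no analogue for operators, since norm attaining operators need not be dense \cite{lindens}.

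The theorem contains the density of $\SNA(M,Y)$ for purely $1$-unrectifiable $M$, with a proof which uses neither the RNP nor Lipschitz-free spaces. At the other extreme, it shows that $\CNA(M,Y)$ is dense for every length space $M$, which is the missing positive counterpart to \cite[Theorem 2.2]{ccgmr}. It also implies that $\PNA(M,Y)$ is always residual. The theorem does not decide for which $M$ the set $\SNA(M,Y)$ is dense by itself, and we do not address that question here.

Let us comment on the proof. We measure the room which $F$ leaves for a perturbation by a path metric $\sigma$ on $M$. Path metrics of this kind were used in \cite{bate} and \cite{agpp} to construct flat Lipschitz functions on compact spaces. Since we have no compactness, shortest paths for $\sigma$ need not exist. Instead, we refine chains of points indefinitely, much as in Menger's construction of geodesics, and obtain a path with gaps which is shortest at the infinitesimal scale. After deleting a small part of it, the remainder is exactly calibrated by a real function. Finally, we turn this function into a $Y$-valued perturbation which follows the direction of $F$ at every point of the path. This last step is non-linear, and it is the reason why $Y$ may be arbitrary. Curve fragments also appear in the representation of metric $1$-currents \cite{bctvw}, but we will not use that theory.

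The paper is organised as follows. The introduction ends with the facts on Lipschitz curves that we need. Section \ref{sec:main} contains the proof of the main theorem, and Section \ref{sec:cons} its consequences for strong attainment and for maps between Banach spaces. The residuality of $\PNA(M,Y)$ is proved in Section \ref{sec:pna}. In Section \ref{sec:dim} we construct a non-empty open set of Lipschitz functions on $\ell_1^n$, $n\geq2$, none of which attains its norm on a set of dimension larger than one.

\subsection{The speed of a Lipschitz curve}
We write $|E|$ for the Lebesgue measure of $E\subset\R$. If $K\subset[0,L]$ is compact and contains $0$ and $L$, its \emph{gaps} are the components of $[0,L]\setminus K$. The following is Kirchheim's theorem on metric differentiability, together with his area formula \cite{kirch}. To get this formulation, map $(K,\pi)$ into $\ell_\infty$ preserving distances and extend the map affinely over the gaps.

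\begin{proposition}\label{prop:speed}
Let $K\subset[0,L]$ be a compact set containing $0$ and $L$, and let $\pi$ be a pseudometric on $K$ with $\pi(s,t)\leq C|s-t|$. There is a measurable function $v\colon[0,L]\longrightarrow[0,C]$, equal to $\pi(a,b)/(b-a)$ on each gap $(a,b)$, such that:
\begin{enumerate}[(a)]
\item for almost every $t\in K$,
\[
\pi(s,s')=v(t)|s-s'|+o(|s-t|+|s'-t|)\quad\text{as $s,s'\to t$ in $K$};
\]
\item $\pi(s,t)\leq\int_s^t v$ whenever $s<t$ belong to $K$;
\item if $\pi(s,t)=d(\gamma(s),\gamma(t))$ for a map $\gamma$ into a metric space, and $\gamma$ is injective on a compact set $K'\subset K$, then $\Hh(\gamma(K'))=\int_{K'}v$.
\end{enumerate}
\end{proposition}

We call $v$ the \emph{speed} of $\pi$, or of $\gamma$ in the situation of (c). A Lipschitz curve in a Banach space may be nowhere differentiable, but it is still possible to multiply its velocity by a scalar function.

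\begin{lemma}\label{lem:weight}
Let $f\colon[0,L]\longrightarrow Y$ be a Lipschitz curve with speed $v$, and let $\varphi\geq0$ be a bounded measurable function on $[0,L]$. There is a curve $f_\varphi\colon[0,L]\longrightarrow Y$ such that $\|f_\varphi(t)-f_\varphi(s)\|\leq\int_s^t\varphi v$ for all $s<t$ and, for almost every $t$,
\[
f_\varphi(s)-f_\varphi(t)=\varphi(t)\bigl(f(s)-f(t)\bigr)+o(|s-t|)\quad\text{as }s\to t.
\]
\end{lemma}

\begin{proof}
The formula $T\chi_{[s,t]}=f(t)-f(s)$ defines a linear map on step functions, and $\|T\psi\|\leq\int|\psi|v$ by Proposition \ref{prop:speed}.b. So $T$ extends to $L_1[0,L]$ with the same estimate. Put $f_\varphi(t):=T(\varphi\chi_{[0,t]})$. The first assertion is clear. The error term in the second has norm at most $\|v\|_\infty\bigl|\int_t^s|\varphi-\varphi(t)|\bigr|$, which is $o(|s-t|)$ at the Lebesgue points of $\varphi$.
\end{proof}

We will also use McShane's theorem: a real Lipschitz function on a subset of a metric space extends to the whole space with the same constant.

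\section{A Bishop--Phelps--Bollob\'as theorem}\label{sec:main}

For different points $p,q\in M$ and $\theta>0$, consider the approximate segment
\[
[p,q]_\theta:=\{z\in M\colon d(p,z)+d(z,q)<(1+\theta)d(p,q)\}.
\]
Recall that $M$ is a \emph{length space} if any two points are joined by curves whose length is arbitrarily close to their distance. Here is the main result of the paper.

\begin{theorem}\label{th:main}
Let $M$ be a complete pointed metric space, let $Y$ be a Banach space, and let $0<\eps,\theta<1$. Suppose that $F\in\Lip(M,Y)$ and $p\neq q$ in $M$ satisfy
\[
\|F\|_L\leq1\qquad\text{and}\qquad F[p,q]>1-\theta\eps .
\]
Then there is $G\in\Lip(M,Y)$ with $\|G\|_L=1+\eps$ and $\|G-F\|_L\leq2\eps$ for which at least one of the following holds:
\begin{enumerate}[(a)]
\item $G$ strongly attains its norm at a pair of points of $[p,q]_\theta$;
\item $G$ attains its norm along a curve fragment $A\subset[p,q]_\theta$ such that $\Hh(A)>(1-\theta)d(p,q)$.
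\end{enumerate}
If $M$ is a length space, then $G$ can be chosen so that \textup{(b)} holds with $A=\gamma(K')$. Here $\gamma\colon[0,L]\longrightarrow M$ is a unit speed curve from $p$ to $q$ with $L<(1+\theta)d(p,q)$, and $K'\subset[0,L]$ is a compact set with $|K'|>(1-\theta)d(p,q)$ on which $\gamma$ is bi-Lipschitz.
\end{theorem}

We fix $F$, $p$, $q$, $\eps$ and $\theta$ as in the statement and introduce some notation. For $x,y\in M$ put
\[
\rho(x,y):=\|F(x)-F(y)\|,\qquad c(x,y):=\min\{(1+\eps)d(x,y)-\rho(x,y),\ 2\eps\,d(x,y)\}.
\]
A \emph{chain} from $x$ to $y$ is a finite sequence $P=(z_0,\ldots,z_m)$ with $z_0=x$, $z_m=y$ and $z_{i-1}\neq z_i$ for every $i$. The pairs $(z_{i-1},z_i)$ are its \emph{steps}. For a function $\pi$ on $M\times M$ we write $\pi(P):=\sum_i\pi(z_{i-1},z_i)$. Define
\[
\sigma(x,y):=\inf\{c(P)\colon P\text{ is a chain from $x$ to $y$}\}.
\]
Since $\rho\leq d$, this is a metric on $M$ and
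\begin{equation}\label{eq:comp}
\eps d\leq\sigma\leq c\leq2\eps d .
\end{equation}
All our perturbations will have the form
\begin{equation}\label{eq:G}
G:=F+\Phi\circ h-\Phi(h(0)),
\end{equation}
where $h\colon(M,\sigma)\longrightarrow\R$ and $\Phi\colon\R\longrightarrow Y$ are $1$-Lipschitz. The increments of $G-F$ are then bounded by $c$, so
\begin{equation}\label{eq:bounds}
\|G-F\|_L\leq2\eps\qquad\text{and}\qquad\|G\|_L\leq1+\eps .
\end{equation}

We need two lemmata in order to choose $h$ and $\Phi$. The first one produces a path with gaps along which the inequality $\sigma\leq c$ becomes an equality.

\begin{lemma}\label{lem:path}
Given $\eta>0$, there are $L\geq d(p,q)$, a compact set $K\subset[0,L]$ containing $0$ and $L$, and a $1$-Lipschitz map $\gamma\colon K\longrightarrow M$ with $\gamma(0)=p$ and $\gamma(L)=q$ which have the following properties. For $\pi\in\{d,\rho,\sigma\}$, let $v_\pi$ be the speed of the pseudometric $\pi(\gamma(\cdot),\gamma(\cdot))$. Then:
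\begin{enumerate}[(i)]
\item $v_d=1$ almost everywhere on $[0,L]$;
\item $v_\sigma=\min\{1+\eps-v_\rho,\,2\eps\}$ almost everywhere on $[0,L]$;
\item $\int_0^Lv_\sigma\leq\sigma(p,q)+\eta$.
\end{enumerate}
If $M$ is a length space, we can get $K=[0,L]$.
\end{lemma}

\begin{proof}
Let $P_0:=(p,q)$. Given $P_n$, replace each of its steps $(x,y)$ by a chain $Q$ from $x$ to $y$, with $c(Q)$ so close to $\sigma(x,y)$ that the resulting chain $P_{n+1}$ satisfies the last inequality in
\[
\sigma(P_n)\leq\sigma(P_{n+1})\leq c(P_{n+1})\leq\sigma(P_n)+2^{-n-1}\eta .
\]
The first two inequalities are automatic. It follows that
\begin{equation}\label{eq:chains}
\sigma(P_n)\leq\sigma(p,q)+\eta\qquad\text{and}\qquad c(P_n)-\sigma(P_n)\longrightarrow0 .
\end{equation}
The sequence $\{d(P_n)\}$ is non-decreasing, and it is bounded by \eqref{eq:comp}. Let $L$ be its limit.

We regard each entry $z$ of $P_m$, together with its position, as an entry of all the later chains. The $d$-length of the part of $P_n$ which ends at $z$ increases with $n$ to a number $\tau(z)\in[0,L]$. If $z$ precedes $z'$, then $d(z,z')\leq\tau(z')-\tau(z)$. In particular, $\tau$ is strictly increasing along each $P_n$. Let $K_n$ be the set of values of $\tau$ on the entries of $P_n$, and let $K$ be the closure of $\bigcup_nK_n$. As $M$ is complete, the map $\tau(z)\longmapsto z$ extends to a $1$-Lipschitz map $\gamma\colon K\longrightarrow M$, with $\gamma(0)=p$ and $\gamma(L)=q$.

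For $t\in[0,L]\setminus\bigcup_nK_n$, let $s_n<t<t_n$ be consecutive points of $K_n$ and put
\[
\pi_n(t):=\frac{\pi(\gamma(s_n),\gamma(t_n))}{t_n-s_n}\qquad\bigl(\pi\in\{d,\rho,\sigma,c\}\bigr).
\]
These functions are uniformly bounded, and $\int_0^L\pi_n=\pi(P_n)$. If $t$ lies in a gap $(a,b)$ of $K$, then $s_n\to a$ and $t_n\to b$. If $t\in K$ is not an endpoint of a gap, then $s_n$ and $t_n$ tend to $t$, and $|s_n-t|+|t_n-t|=t_n-s_n$. So Proposition \ref{prop:speed}.a gives that $\pi_n\to v_\pi$ almost everywhere on $[0,L]$ for $\pi\in\{d,\rho,\sigma\}$.

We now apply dominated convergence. Since $d_n\leq1$ and $\int d_n\to L$, we get (i). Hence
\[
c_n=\min\{(1+\eps)d_n-\rho_n,\,2\eps d_n\}\longrightarrow\min\{1+\eps-v_\rho,\,2\eps\}
\]
almost everywhere. As $c_n\geq\sigma_n$, the second part of \eqref{eq:chains} gives (ii), and the first part gives (iii).

Finally, suppose that $M$ is a length space. Any step $(x,y)$ can be replaced by a chain $Q$ with arbitrarily short steps and with $d(Q)$ arbitrarily close to $d(x,y)$. Since $\rho(Q)\geq\rho(x,y)$, we have
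\[
c(Q)\leq\min\{(1+\eps)d(Q)-\rho(x,y),\,2\eps\,d(Q)\},
\]
and the right-hand side is arbitrarily close to $c(x,y)$. So we may arrange that the steps of $P_n$ have $d$-length at most $1/n$ for $n\geq1$. Then $d_n\to0$ on every gap of $K$, and (i) shows that there are no gaps.
\end{proof}

The path just obtained need not be a shortest one for $\sigma$. The next lemma says that the defect disappears if we stop counting the length of a small part of it.

\begin{lemma}\label{lem:calib}
Let $K\subset[0,L]$ be a compact set containing $0$ and $L$. Let $\gamma\colon K\longrightarrow(M,\sigma)$ be a Lipschitz map whose speed $w$ satisfies
\[
w\geq\eps\ \text{ almost everywhere}\qquad\text{and}\qquad\int_0^Lw\leq\sigma(\gamma(0),\gamma(L))+\eta .
\]
For every $0<\beta<1$ there is a measurable set $K^*\subset K$ with
\[
|K\setminus K^*|\leq5\beta L+\frac{10\eta}{\eps\beta}
\]
such that, whenever $s<t$ belong to $K^*$,
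\[
\sigma(\gamma(s),\gamma(t))\geq\int_{[s,t]\cap K^*}w\qquad\text{and}\qquad\sigma(\gamma(s),\gamma(t))\geq\frac\eps2(t-s).
\]
\end{lemma}

\begin{proof}
For $s,t\in K$ put
\[
e(s,t):=\Bigl|\int_s^tw\Bigr|-\sigma(\gamma(s),\gamma(t)).
\]
This is non-negative by Proposition \ref{prop:speed}.b. Write $\beta_k:=2^{-k}\beta$ for $k\geq0$.

We deal with large scales first. If $[s_i,t_i]$ are finitely many disjoint intervals with endpoints in $K$, the triangle inequality and Proposition \ref{prop:speed}.b give
\[
\sigma(\gamma(0),\gamma(L))\leq\int_0^Lw-\sum_ie(s_i,t_i),
\]
so $\sum_ie(s_i,t_i)\leq\eta$. By the $5r$-covering lemma, all the intervals $[s,t]$ with $s,t\in K$ and $e(s,t)>\frac{\eps\beta}{2}(t-s)$ are contained in a measurable set $Z$ with $|Z|\leq10\eta/(\eps\beta)$.

We turn to small scales. By Proposition \ref{prop:speed}.a and Lebesgue's differentiation theorem, for almost every $t\in K$ we have $e(s,t)=o(|s-t|)$ as $s\to t$ in $K$. By Egorov's theorem, this holds uniformly in $t$ on a measurable set $K^0\subset K$ with $|K\setminus K^0|\leq\beta L$. So there is a strictly decreasing sequence $\{r_k\}_{k\geq0}$ tending to $0$, with $r_0=L$, such that
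\begin{equation}\label{eq:error}
e(s,t)\leq\frac{\eps\beta_k}{2}(t-s)\qquad\text{if }s,t\in K^0\setminus Z\text{ and }0<t-s\leq r_k .
\end{equation}
For $k=0$, this is the defining property of $Z$.

Consider the periodic sets
\[
U_k:=\bigcup_{j\in\mathbb Z}\bigl[jr_{k+1},(j+\beta_k)r_{k+1}\bigr]\qquad(k\geq0).
\]
Then $|U_k\cap[0,L]|\leq2\beta_kL$, while $|U_k\cap I|\geq\beta_k|I|/2$ for every interval $I$ of length at least $r_{k+1}$. The set $K^*:=K^0\setminus\bigl(Z\cup\bigcup_kU_k\bigr)$ satisfies the required measure estimate. Given $s<t$ in $K^*$, take $k$ with $r_{k+1}<t-s\leq r_k$. By \eqref{eq:error},
\[
\int_{[s,t]\setminus K^*}w\geq\eps\,|U_k\cap[s,t]|\geq\frac{\eps\beta_k}{2}(t-s)\geq e(s,t),
\]
which is the first inequality. The second follows from $\int_s^tw\geq\eps(t-s)$ and $e(s,t)\leq\frac\eps2(t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $D:=d(p,q)$. By hypothesis, $\sigma(p,q)\leq c(p,q)<\eps(1+\theta)D$, so
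\[
\Delta:=(1+\theta)D-\frac{\sigma(p,q)}{\eps}>0 .
\]
Choose first $0<\beta<1$ and then $\eta>0$ so that
\begin{equation}\label{eq:choice}
10\beta D+\frac{10\eta}{\eps\beta}+\frac\eta\eps<\Delta .
\end{equation}
Let $L$, $K$ and $\gamma$ be given by Lemma \ref{lem:path}, with $K=[0,L]$ if $M$ is a length space, and put $w:=v_\sigma$. As $v_\rho\leq1$, we have $\eps\leq w\leq2\eps$ almost everywhere. Hence
\[
L\leq\frac{\sigma(p,q)+\eta}{\eps}<(1+\theta)D<2D .
\]
Since $\gamma$ is $1$-Lipschitz, it follows that $\gamma(K)\subset[p,q]_\theta$. We distinguish two cases.

\emph{Case 1}: $w<2\eps$ on some gap $(a,b)$ of $K$. Put $x:=\gamma(a)$ and $y:=\gamma(b)$. The speeds are constant on $(a,b)$, so (i) and (ii) of Lemma \ref{lem:path} say that
\[
d(x,y)=b-a\qquad\text{and}\qquad\sigma(x,y)=(1+\eps)d(x,y)-\rho(x,y)<2\eps\,d(x,y).
\]
In particular, $\rho(x,y)>0$. Define $G$ by \eqref{eq:G} with
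\[
h:=\sigma(x,\cdot)\qquad\text{and}\qquad\Phi(t):=t\,\frac{F(y)-F(x)}{\rho(x,y)} .
\]
Then $\|G(y)-G(x)\|=\rho(x,y)+\sigma(x,y)=(1+\eps)d(x,y)$. Together with \eqref{eq:bounds}, this gives (a).

\emph{Case 2}: $w=2\eps$ on every gap of $K$. This is always so when $K=[0,L]$. Let $E:=\{t\in K\colon w(t)<2\eps\}$. Then
\[
2\eps L-\eps|E|\leq\int_0^Lw\leq\sigma(p,q)+\eta,
\]
and, as $L\geq D$, we get $|E|\geq(1-\theta)D+\Delta-\eta/\eps$. Let $K^*$ be given by Lemma \ref{lem:calib}. By \eqref{eq:choice} and the bound $L<2D$, we have $|E\cap K^*|>(1-\theta)D$. By Lemma \ref{lem:path}.ii, we can therefore pick a compact set $K'\subset E\cap K^*$ with $|K'|>(1-\theta)D$ on which
\begin{equation}\label{eq:sum}
v_\rho+w=1+\eps\qquad\text{and}\qquad v_\rho>1-\eps .
\end{equation}
For $s<t$ in $K'$, Lemma \ref{lem:calib} and \eqref{eq:comp} give
\[
\tfrac14(t-s)\leq d(\gamma(s),\gamma(t))\leq t-s .
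\]
So $A:=\gamma(K')$ is a curve fragment, and $\Hh(A)=|K'|$ by Proposition \ref{prop:speed}.c.

Let us define $h$. Put
\[
g(t):=\int_{[0,t]\cap K'}w\qquad(t\in[0,L]).
\]
By Lemma \ref{lem:calib}, $|g(t)-g(s)|\leq\sigma(\gamma(s),\gamma(t))$ for $s,t\in K'$. McShane's theorem provides a $1$-Lipschitz function $h\colon(M,\sigma)\longrightarrow\R$ with $h\circ\gamma=g$ on $K'$.

Next we define $\Phi$. Let $f\colon[0,L]\longrightarrow Y$ be the extension of $F\circ\gamma$ which is affine on the gaps. Its speed is $v_\rho$. Let $\varphi:=w/v_\rho$ on $K'$ and $\varphi:=0$ elsewhere; this function is bounded by \eqref{eq:sum}. The curve $f_\varphi$ of Lemma \ref{lem:weight} satisfies
\[
\|f_\varphi(t)-f_\varphi(s)\|\leq\int_s^t\varphi v_\rho=g(t)-g(s)\qquad(s<t).
\]
Hence $f_\varphi=\Phi\circ g$ for a $1$-Lipschitz map $\Phi\colon[0,g(L)]\longrightarrow Y$, which we extend to $\R$ by constants.

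Define $G$ by \eqref{eq:G}. On $K'$, the map $G\circ\gamma$ differs from $f+f_\varphi$ by a constant. Therefore, for almost every $t\in K'$ and as $s\to t$ in $K'$,
\begin{align*}
\|G(\gamma(s))-G(\gamma(t))\|&=(1+\varphi(t))\|f(s)-f(t)\|+o(|s-t|)\\
&=\bigl(v_\rho(t)+w(t)\bigr)|s-t|+o(|s-t|)\\
&=(1+\eps)\,d(\gamma(s),\gamma(t))+o(|s-t|).
\end{align*}
In the last line we used \eqref{eq:sum} and $v_d=1$. Together with \eqref{eq:bounds}, this shows that $\|G\|_L=1+\eps$ and that $G$ attains its norm along $A$. So (b) holds, and so does the assertion about length spaces.
\end{proof}

Every norm-one map satisfies the hypothesis of the theorem for suitable $p$ and $q$, whatever $\eps$ and $\theta$ are. So we get the announced density result.

\begin{corollary}\label{cor:dense}
Let $M$ be a complete pointed metric space and let $Y$ be a Banach space. Then $\SNA(M,Y)\cup\CNA(M,Y)$ is dense in $\Lip(M,Y)$. If $M$ is a length space, then $\CNA(M,Y)$ is dense.
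\end{corollary}

\begin{remark}
Neither set can be omitted in general. Indeed, $\CNA(M,Y)$ is empty when $M$ is purely $1$-unrectifiable, and $\SNA(M,\R)$ is not dense when $M$ is a length space \cite[Theorem 2.2]{ccgmr}. Completeness is also needed: $\mathbb Q\cap[0,1]$ contains no curve fragment, and its strongly norm attaining functions are not dense because they extend to elements of $\SNA([0,1],\R)$.
\end{remark}

\begin{remark}
The map $G$ satisfies $\widehat G=\widehat F\circ(\mathrm{Id}+S)$ for an operator $S$ on $\mathcal F(M)$. To see this, it suffices to lift $\Phi$ through $\widehat F$ to a Lipschitz curve in $\mathcal F(M)$. In Case 1 this is obvious. In Case 2, apply Lemma \ref{lem:weight} to the affine extension of $\delta\circ\gamma$ with the same $\varphi$, and note that $\varphi\leq w/(1-\eps)$. So Corollary \ref{cor:dense} also holds within the classes of maps whose linearisation has finite rank, is compact, or is weakly compact.
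\end{remark}

\section{Strong attainment and directional derivatives}\label{sec:cons}

We first use Theorem \ref{th:main} to recognise limits of strongly norm attaining maps. Consider the seminorm
\[
|F|_c:=\sup_A\ \operatorname*{ess\,sup}_{x\in A}\ \limsup_{y\to x,\ y\in A}F[x,y]\ \leq\ \|F\|_L ,
\]
where $A$ runs over the curve fragments of $M$ and the essential supremum refers to $\Hh$. We put $|F|_c:=0$ if there are no curve fragments. This seminorm vanishes on the curve-flat maps of \cite{fjlppq}.

\begin{corollary}\label{cor:sna}
Let $M$ be a complete pointed metric space and let $Y$ be a Banach space. Every $F\in\Lip(M,Y)$ with $|F|_c<\|F\|_L$ belongs to the closure of $\SNA(M,Y)$.
\end{corollary}

\begin{proof}
Assume that $\|F\|_L=1$ and let $0<\eps<1-|F|_c$. The map $G$ of Theorem \ref{th:main} satisfies $|G|_c\leq|F|_c+2\eps<\|G\|_L$. This rules out alternative (b).
\end{proof}

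When $M$ is purely $1$-unrectifiable, the corollary applies to every non-zero map. We thus recover the density of $\SNA(M,Y)$ for these spaces, which was previously obtained by combining \cite[Theorem C]{agpp}, Bourgain's theorem on the RNP, and the extremal structure of $\mathcal F(M)$ \cite{lppr}.

Now let the domain be a Banach space $X$. Following \cite{ccm}, a map $G\in\Lip(X,Y)$ \emph{attains its norm through a derivative} if there are $x\in X$ and a unit vector $e\in X$ such that
\[
G'(x,e):=\lim_{s\to0}\frac{G(x+se)-G(x)}{s}
\]
exists and has norm $\|G\|_L$. For $X=\R$, such maps are dense if and only if $Y$ has the RNP \cite{ccm}. Part (b) of the next result extends \cite[Theorem 5.3]{kms} from real functions to every range space with the RNP, and it gives a true derivative in the conclusion.

\begin{corollary}\label{cor:der}
Let $X$ and $Y$ be Banach spaces with the RNP.
\begin{enumerate}[(a)]
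\item The maps which attain their norm through a derivative are dense in $\Lip(X,Y)$.
\item Suppose that $X$ is uniformly convex. For every $\kappa>0$ there is $\kappa'>0$ with the following property. If $\|F\|_L=1$ and $F[p,q]>1-\kappa'$, then there are $G\in\Lip(X,Y)$, $x\in X$ and a unit vector $e$ with $\|G'(x,e)\|=\|G\|_L=1$ and
\[
\|G-F\|_L<\kappa,\qquad\operatorname{dist}\bigl(x,\operatorname{co}\{p,q\}\bigr)<\kappa,\qquad\Bigl\|e-\frac{q-p}{\|q-p\|}\Bigr\|<\kappa .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a). Take $G$, $\gamma$ and $K'$ as in the last part of Theorem \ref{th:main}. Lipschitz curves in a space with the RNP are differentiable almost everywhere \cite[Theorem 5.21]{beli}. So, for almost every $t\in K'$, both $e:=\gamma'(t)$ and $(G\circ\gamma)'(t)$ exist, and their norms are $1$ and $\|G\|_L$ respectively. As $G$ is Lipschitz, $G(\gamma(t)+se)-G(\gamma(t+s))=o(s)$. Hence $G'(\gamma(t),e)=(G\circ\gamma)'(t)$.

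(b). By uniform convexity, there is $0<\theta<1$ such that $\|e-e_0\|<\kappa$ whenever $e$, $e_0$ and $x^*\in X^*$ have norm one, $x^*(e_0)=1$ and $x^*(e)>1-\theta/(1-\theta)$. Take $0<\eps<\min\{1,\kappa/3\}$ and put $\kappa':=\theta\eps$. If we divide the segment from $p$ to $q$ into equal parts, one of them has slope at least $F[p,q]$. So we may assume that $D:=\|q-p\|<\kappa/2$.

Apply Theorem \ref{th:main} and let $x^*$ be a norm-one functional with $x^*(q-p)=D$. The non-negative function $1-x^*\circ\gamma'$ has integral $L-D<\theta D$. So it is smaller than $\theta/(1-\theta)$ on a subset of $K'$ of positive measure. Pick $t$ in this subset as in the proof of (a). Then $G/(1+\eps)$, $x:=\gamma(t)$ and $e:=\gamma'(t)$ have the required properties, since $\|x-p\|\leq L<\kappa$.
\end{proof}

We do not know whether the norm attaining operators from $\mathcal F(M)$ to $Y$ are dense for every $M$ when $Y$ has the RNP. Our proof controls the speed of $G$ along a fragment, but it does not make its velocity constant.

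\section{Residuality of \texorpdfstring{$\PNA(M,Y)$}{PNA(M,Y)}}\label{sec:pna}

Both $\SNA(M,Y)$ and $\CNA(M,Y)$ are contained in $\PNA(M,Y)$, so the last set is always dense by Corollary \ref{cor:dense}. The union of the first two may be meagre. For instance, if $M=[0,1]$ and $Y=\R$, it is covered by the closed nowhere dense sets
\[
\bigl\{f\colon|f'|=\|f\|_L\text{ on a set of measure at least }1/k\bigr\}\qquad(k\in\N).
\]
Pointwise attainment behaves better.

\begin{theorem}\label{th:pna}
Let $M$ be a complete pointed metric space and let $Y$ be a Banach space. Then $\PNA(M,Y)$ contains a dense $G_\delta$-subset of $\Lip(M,Y)$.
\end{theorem}

\begin{proof}
For $n\in\N$, let $\mathcal U_n$ be the set of those $F$ for which there is a non-empty closed set $C\subset M$ with $\diam C\leq1/n$ such that
\begin{enumerate}
\item $\sup\{F[x,y]\colon x,y\in M\setminus C,\ x\neq y\}<\|F\|_L$, where $\sup\emptyset=0$;
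\item $\inf_{z\in C}L(F,z)>(1-1/n)\|F\|_L$.
\end{enumerate}
For a fixed $C$ these are open conditions on $F$, so $\mathcal U_n$ is open. It is also invariant under multiplication by positive scalars.

Let $F\in\bigcap_n\mathcal U_n$, with associated sets $C_n$, and take pairs $(x_k,y_k)$ with $F[x_k,y_k]\to\|F\|_L$. By (1), for each $n$ and all large $k$, either $x_k$ or $y_k$ belongs to $C_n$. Fix a free ultrafilter on $\N$. After interchanging the two sequences if necessary, there is an infinite set $J\subset\N$ such that $\{k\colon x_k\in C_n\}$ belongs to the ultrafilter for every $n\in J$. The closed sets $C_n$, $n\in J$, then have the finite intersection property, and their diameters tend to $0$. By completeness they have a common point $z$, and $L(F,z)=\|F\|_L$ by (2).

It remains to prove that $\mathcal U_n$ is dense. By Corollary \ref{cor:dense}, it is enough to approximate a norm-one map $G\in\SNA(M,Y)\cup\CNA(M,Y)$. Fix $0<\kappa<1/(4n)$. We will choose points $p\neq q$ with $G(p)\neq G(q)$ and a $1$-Lipschitz function $g\colon M\longrightarrow\R$, and take
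\[
F:=G+\kappa\,(g-g(0))\,\frac{G(p)-G(q)}{\|G(p)-G(q)\|}.
\]
Then $\|F-G\|_L\leq\kappa$, and (2) holds as soon as $L(F,z)\geq1-3\kappa$ on $C$. We write $D:=d(p,q)$.

\emph{Case 1}: $G[p,q]=1$ for some $p\neq q$. Let $r:=\min\{\kappa D,1/(2n)\}$, let $C$ be the closed ball with centre $p$ and radius $r$, and let $g:=\max\{r-d(\cdot,p),0\}$. Then $F[p,q]>1$, while the slopes of $F$ between points outside $C$ are at most $1$. This gives (1). For $z\in C$ we have $G[z,q]\geq(D-r)/(D+r)\geq1-2\kappa$, so $L(F,z)\geq1-3\kappa$.

\emph{Case 2}: $G\in\CNA(M,Y)$. Then we can choose $p\neq q$ with $D\leq1/(2n)$ and $G[p,q]>1-\kappa^2/2$. We use a function which comes from \cite{ikw} (see also \cite{gpr}):
\[
g(z):=\frac D2\,\frac{d(z,q)-d(z,p)}{S(z)},\qquad\text{where }S(z):=d(z,p)+d(z,q)\geq D .
\]
Clearly $g(p)-g(q)=D$, and
\[
|g(x)-g(y)|=D\,\frac{|d(x,q)d(y,p)-d(y,q)d(x,p)|}{S(x)S(y)}\leq\frac{D}{S(y)}\,d(x,y).
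\]
Let $C:=\{z\colon S(z)\leq(1+\kappa)D\}$, whose diameter is at most $(1+\kappa)D\leq1/n$. For different points $x,y\notin C$,
\[
F[x,y]\leq1+\frac{\kappa}{1+\kappa}\leq1+\kappa-\frac{\kappa^2}{2}<F[p,q],
\]
which gives (1). For $z\in C$ we have $D\leq\|F(p)-F(q)\|\leq L(F,z)S(z)$, so $L(F,z)\geq1-\kappa$.

In both cases $F\in\mathcal U_n$, and Baire's theorem finishes the proof.
\end{proof}

A residual set meets each of its translates, so we obtain the next corollary. For strongly norm attaining functions, the same equality was observed in \cite[Section 4]{ccgmr} when $\mathcal F(M)$ has the RNP.

\begin{corollary}
For every complete pointed metric space $M$ and every Banach space $Y$, we have $\Lip(M,Y)=\PNA(M,Y)-\PNA(M,Y)$.
\end{corollary}

\section{The dimension of the set where the norm is attained}\label{sec:dim}

Let $X$ be a Banach space. By Corollary \ref{cor:dense}, for a dense set of functions $g\in\Lip(X,\R)$ the equality $L(g,z)=\|g\|_L$ holds on a set of positive length. When $X=\R$, this is a set of positive Lebesgue measure. In view of Rademacher's theorem, one might expect to get positive Lebesgue measure in every finite dimension. This is false, and the dimension one in our main theorem is optimal.

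\begin{theorem}\label{th:dim}
Let $n\geq2$. There are a norm-one function $f\in\Lip(\ell_1^n,\R)$ and a set $\Sigma\subset\ell_1^n$ of Hausdorff dimension at most one such that
\[
L(g,z)<\|g\|_L
\]
whenever $z\notin\Sigma$ and $g\in\Lip(\ell_1^n,\R)$ satisfies $\|g-f\|_L<1/4$.
\end{theorem}

The use of fine oscillations below is borrowed from the examples of operators on $L_1[0,1]$ which are not limits of norm attaining ones \cite{jw,schach}.

\begin{proof}
We write the points of $\ell_1^n$ as $(s,y)$, with $s\in\R$ and $y\in\ell_1^{n-1}$. Fix a dense sequence $\{y_k\}$ of distinct points of $\ell_1^{n-1}$. We will construct Lipschitz functions $\psi_k\colon\ell_1^{n-1}\longrightarrow[0,1]$ and $1$-periodic piecewise affine functions $b_k\colon\R\longrightarrow\R$ with $b_k(0)=0$. Put
\[
f_k(s,y):=\sum_{j=1}^k\psi_j(y)b_j(s),\qquad f_0:=0,
\]
and let $a_k$ be the right derivative of $f_k$ with respect to $s$. Thus $a_k(\cdot,y)$ is a periodic step function with mean zero, and it depends continuously on $y$ in the uniform norm. With $\lambda_k:=\frac12-2^{-k-2}$, we will ensure that
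\begin{equation}\label{eq:ind}
-\lambda_k\leq a_k(s,y)<1\qquad\text{for all }(s,y).
\end{equation}

This is clear for $k=0$. Assume it for $k-1$, and let
\[
\alpha_k:=a_{k-1}(\cdot,y_k),\qquad m_k:=1-\max\alpha_k\in(0,1].
\]
Choose $\psi_k$ with $\psi_k(y_k)=1$ and $\psi_k(y_j)=0$ for $j<k$, supported in a ball of radius at most $2^{-k}$ on which
\[
\sup_s|a_{k-1}(s,y)-\alpha_k(s)|\leq\min\{m_k/4,\,2^{-k-2}\}.
\]
Next, take a $1$-periodic step function $\widetilde\alpha_k$ which takes only the values $-\lambda_{k-1}$ and $1-m_k/2$, and which has the same mean as $\alpha_k$ on each interval of a partition of $[0,1]$. It takes both values, because its mean is zero. If the partition is fine enough, the function $b_k(s):=\int_0^s(\widetilde\alpha_k-\alpha_k)$ satisfies
\[
\|b_k\|_\infty\max\{1,\|\psi_k\|_L\}\leq2^{-k-1}.
\]
For $y\in\supp\psi_k$ we have
\[
a_k=(1-\psi_k)\alpha_k+\psi_k\widetilde\alpha_k+(a_{k-1}-\alpha_k),
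\]
which lies between $-\lambda_k$ and $1-m_k/4$. Elsewhere $a_k=a_{k-1}$. So \eqref{eq:ind} holds.

The sequence $\{f_k\}$ converges uniformly to a function $f$ with $f(0)=0$. This function is $\frac12$-Lipschitz in $y$, and its difference quotients in $s$ lie in $[-\frac12,1]$. Hence $\|f\|_L\leq1$. Moreover, $f(\cdot,y_k)=f_k(\cdot,y_k)$ has derivative $\widetilde\alpha_k$. Given $y$ and $s<t$, along any subsequence with $y_k\to y$ we have
\begin{equation}\label{eq:weak}
\int_s^t\alpha_k=f_{k-1}(t,y_k)-f_{k-1}(s,y_k)\longrightarrow f(t,y)-f(s,y).
\end{equation}
Let $\nu$ be the supremum of the difference quotients of $f$ in $s$. Then $1-m_k/2\leq\nu$, so $\alpha_k\leq2\nu-1$ for every $k$. By \eqref{eq:weak}, $\nu\leq2\nu-1$. Therefore $\nu=1$ and $\|f\|_L=1$.

Let $N$ be the set of points which belong to infinitely many of the sets $\supp\psi_k$. It has Hausdorff dimension zero, because $\sum_k2^{-kr}<\infty$ for every $r>0$. So $\Sigma:=\R\times N$ has dimension at most one.

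Now let $\|g-f\|_L<1/4$ and put $\Lambda:=\|g\|_L>3/4$. Let $D_k$ be the set where $\widetilde\alpha_k=-\lambda_{k-1}$. Since $m_k\leq1-\alpha_k$, for every interval $I=[s,t]$ we have
\[
\frac32|D_k\cap I|\geq\int_I\Bigl(1-\frac{m_k}{2}-\widetilde\alpha_k\Bigr)\geq\int_I\Bigl(1-\frac{m_k}2-\alpha_k\Bigr)-2^{-k}\geq\frac12\int_I(1-\alpha_k)-2^{-k}.
\]
Almost everywhere, the derivative of $g(\cdot,y_k)$ is at most $\frac14<\Lambda-\frac12$ on $D_k$, and at most $\Lambda$ elsewhere. Thus
\[
g(t,y_k)-g(s,y_k)\leq\Lambda(t-s)-\tfrac12|D_k\cap I| .
\]
Letting $y_k\to y$ and using \eqref{eq:weak}, we obtain for all $y$ and all $s<t$ that
\begin{equation}\label{eq:deficit}
g(t,y)-g(s,y)\leq\Lambda(t-s)-\tfrac16\Bigl(t-s-\bigl(f(t,y)-f(s,y)\bigr)\Bigr).
\end{equation}

Finally, let $z=(s,y)$ with $y\notin N$. Then $f(\cdot,y)=f_k(\cdot,y)$ for some $k$, and $\mu:=1-\max a_k(\cdot,y)$ is positive by \eqref{eq:ind}. By \eqref{eq:deficit}, the difference quotients of $g(\cdot,y)$ are at most $\Lambda-\mu/6$. They are also at least $-3/4$, and $g$ is $\frac34$-Lipschitz in its second variable. Going from $(s,y)$ to an arbitrary point $(t,y')$ through $(t,y)$, we conclude that
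\[
L(g,z)\leq\max\{\Lambda-\mu/6,\,3/4\}<\Lambda .\qedhere
\]
\end{proof}

\begin{remark}
In particular, for $n\geq2$ the functions on $\ell_1^n$ whose differential has norm $\|g\|_L$ on a set of positive measure are not dense. The sets along which the norm is attained in Corollary \ref{cor:dense} may thus be forced to lie in a fixed Lebesgue null set.
\end{remark}

\end{document}
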